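# Sharp length thresholds for the linearity of extensions of MDS codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alderson, Bruen and Silverman proved that every extension of a sufficiently long linear MDS code is equivalent to a linear code. We lower the required length to $q/2+k-1$ for every even $q$, which is optimal for $k=3$ and $q\ge8$, and to about $2q/3+k$ for every odd $q$. For a prime $p\ge 13$ and $3\le k\le 3+p/640$, we show that the exact threshold is $(p+1)/2$, independently of $k$. Over prime fields we also characterize the codes of length at least $k+(p-1)/3$ that have an extension not equivalent to a linear code.

## 1. Introduction

An *$(n,k,q)$-MDS code* is a set of $q^k$ words of length $n$ over an alphabet of size $q$, no two of which agree in $k$ positions. An *extension* is a longer MDS code, with the same $k$ and $q$, from which the given code is obtained by deleting coordinates. A code is *LE* if it becomes linear after the symbols in each coordinate are suitably permuted. Throughout, $C$ is a linear $(n,k,q)$-MDS code with $k\ge3$.

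### Previous results

Alderson, Bruen and Silverman [1] proved that every extension of $C$ by one coordinate is LE if

$$n\ge \frac{q-3}{2}+k\quad(q\text{ prime}),\qquad n\ge q-\frac qs+k-1\quad(q\text{ not prime}).\tag{1}$$

Here $s$ is the order of the largest proper subfield of $\mathbb F_q$. (This is what their Theorems 6.3 and 6.4 give; their Corollary 6.6 asks for one more coordinate.) For square $q$, the bound is $q-\sqrt q+k-1$.

Alderson and Gács [2] later proved that an extendable linear code always has *some* linear extension. See [3] for the additive version of that question, and [4] for linearity criteria for additive MDS codes. For the conclusion that *every* extension is LE, (1) is the best previous bound known to us.

### New results

**Theorem 1.**

(a) Every extension of $C$ is LE if $q$ is even and $n\ge q/2+k-1$, or if $q$ is odd and $n>\frac23(q-1)+k-1$.

(b) Let $q$ be odd and $n\ge (q-3)/2+k$. In any extension, the words of $C$ receiving a given symbol in a given new coordinate form a coset of an additive subgroup.

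Part (a) strictly improves (1) for every non-prime $q$ with $s\ge4$. The next theorem strictly improves (1) for every prime $p\ge13$ and every $k\ge3$.

**Theorem 2.** Let $q=p\ge13$ be prime. Every extension of $C$ is LE if
$$n\ge \frac{p+1}{2}+\max\{0,\;k-3-\lfloor p/640\rfloor\}.$$

**Theorem 3.** Let $q=p\ge5$ be prime and $n\ge k+(p-1)/3$. Then $C$ has a non-LE extension if and only if there are linearly independent linear forms $P,Q$ on $C$ such that $P(v)Q(v)$ is a nonzero square for every word $v$ of minimum weight.

**Theorem 4.** Let $3\le k\le n-2$. Suppose that $n=\lfloor q/2\rfloor$, or that $q$ is even, $k=3$ and $n=q/2+1$. Then some linear $(n,k,q)$-MDS code has a non-LE extension.

Let $\Lambda(k,q)$ be the greatest length of a $k$-dimensional linear MDS code over $\mathbb F_q$ with a non-LE extension. We obtain the exact values

$$\Lambda(k,p)=\frac{p-1}{2}\qquad(p\ge13\text{ prime},\ 3\le k\le 3+p/640),$$

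$$\Lambda(3,q)=\frac q2+1\qquad(q\ge8\text{ even}).$$

For even $q$ and $3\le k\le q/2-2$ we obtain $q/2\le\Lambda(k,q)\le q/2+k-2$. For odd non-prime $q$, a gap between about $q/2$ and $2q/3+k$ remains. The constant 640 has not been optimized.

### Results used

Let $\chi$ be the quadratic character, with $\chi(0)=0$. For odd $q$, a *cross* in $AG(2,q)$ is a set
$$\{o\}\cup\{o+xe_1:\chi(x)=1\}\cup\{o+xe_2:\chi(x)=1\},$$
where $e_1,e_2$ is a basis. Its *axes* are the lines $o+\mathbb F_qe_i$. It determines exactly the directions $x_1e_1+x_2e_2$ with $\chi(-x_1x_2)\ne-1$.

* **(R1)** [5, 7] A $q$-set in $AG(2,q)$ determining at most $(q+1)/2$ directions is a coset of an additive subgroup.
* **(R2)** [10, 12, 13] For $p$ prime, a $p$-set in $AG(2,p)$ determining at most $2(p-1)/3$ directions is a line or a cross.
* **(R3)** [8] Under either hypothesis of Theorem 1(a), an $n$-arc of $PG(k-1,q)$ lies in a unique complete arc.
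* **(R4)** [16, §2] Suppose a smooth, projective, absolutely irreducible curve of genus $g$ over $\mathbb F_p$ has a base-point-free linear series over $\mathbb F_p$ of dimension $r$ and degree $e<p$. Then it has at most $(r-1)(g-1)+(p+r)e/r$ rational points. (The condition $e<p$ makes the series Frobenius classical.)

We also use Hasse's bound and standard facts about plane curves [11].

## 2. Transversals

We use the transversal viewpoint of [1]. Identify $C$ with $V=\mathbb F_q^k$. Its coordinates form a set $K$ of $n$ linear forms, any $k$ of them independent. For $B\subseteq K$, let $B^\perp$ be the common kernel of $B$. A *vertex* is a nonzero vector of some $I^\perp$ with $|I|=k-1$, that is, a word of minimum weight.

A *transversal* is a set $S\subset V$ of size $q^{k-1}$ in which no two elements differ by a vertex. Equivalently, $S$ meets every line with a vertex direction exactly once. A function $f:V\to\mathbb F_q$ can be appended as a new MDS coordinate exactly when its fibres are transversals. Every transversal is a fibre of such a function, since its translates along a vertex direction partition $V$.

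Call $C$ *rigid* if every transversal is an affine hyperplane.

**Lemma 5.** If $C$ is rigid, all its extensions are LE. The converse holds if $n\ge k+2$ and either $q$ is prime or $n>2\sqrt q-2$.

*Proof.* If $C$ is rigid, the fibres of each new coordinate are parallel hyperplanes. After its values are relabelled, that coordinate is a linear form.

For the converse, suppose that permutations $\sigma_1,\dots,\sigma_{n+1}$ turn the extension by $f$ into a linear code. Subtracting a codeword, we may assume that the word of $0\in V$ goes to zero. Write both linear codes in systematic form. Then
$$\sigma_{k+j}\Big(\sum_{i=1}^k m_{ij}x_i\Big)=\sum_{i=1}^k m'_{ij}\sigma_i(x_i)\qquad(1\le j\le n-k).$$
After rescaling coordinates, both $(m_{ij})$ and $(m'_{ij})$ have first row and first column consisting of ones.

Setting all but one $x_i$ to zero shows that $\sigma_1,\dots,\sigma_n$ are the same map $\sigma$, and that $\sigma(m_{ij}x)=m'_{ij}\sigma(x)$. The equation for $j=1$ shows that $\sigma$ is additive.

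The scalars $\lambda$ for which $\sigma(\lambda x)=\lambda'\sigma(x)$ holds identically for some $\lambda'$ form a subfield containing every $m_{ij}$. By the MDS property, the second row of $(m_{ij})$ has distinct nonzero entries, and so does the second column. The subfield thus has at least $n/2+1$ elements, and under either hypothesis it is $\mathbb F_q$. Hence $\sigma$ is semilinear. Since $\sigma_{n+1}(f(x))$ is a linear combination of the $\sigma(x_i)$, the fibres of $f$ are hyperplanes. ∎

Put $t=q+k-1-n$. The letter $A$ will always denote a $(k-2)$-subset of $K$. The plane $A^\perp$ has $n-k+2$ vertex directions and $t$ other directions. An *$A$-section* of a transversal $S$ is its intersection with a coset of $A^\perp$. It has $q$ points and determines at most $t$ directions.

More generally, let $|B|\le k-2$. The intersection of $S$ with a coset of $B^\perp$ is, after translation, a transversal for the shortened code given by $K\setminus B$ on $B^\perp$. Shortening preserves $t$.

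Call two $A$-sections *adjacent* if only one form $a\in A$ takes different values on them. They then lie in one coset of the 3-space $(A\setminus\{a\})^\perp$. Any two $A$-sections are joined by a chain of adjacent ones.

When $k=3$ and $A=\{a\}$, write $S_c=S\cap\{a=c\}$. For every vertex $v$ with $a(v)=1$,
$$\text{the sets }S_c-cv\quad(c\in\mathbb F_q)\quad\text{partition }a^\perp.\tag{2}$$

A *period* of $S$ is a vector $w$ with $S+w=S$.

**Lemma 6.** Let $S$ be a transversal.

(a) If, for each $A$, all $A$-sections are cosets of one subgroup $W_A$, then $S$ is a coset of a subgroup.

(b) If all sections are lines, then $S$ is a hyperplane.

*Proof.* (a) The elements of $W_A$ are periods. Take distinct $a_1,\dots,a_{k-1}\in K$ and put $A_i=\{a_j:j\ne i\}$. On $W_{A_i}$, the form $a_i$ is injective and the other $a_j$ vanish. So $\sum_i W_{A_i}$ has order $q^{k-1}$, and $S$ is one of its cosets.

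(b) By (2), adjacent sections are parallel. Thus the proof of (a) applies, with each $W_A$ an $\mathbb F_q$-subspace. ∎

## 3. Proof of Theorem 1

In both parts $t\le(q+1)/2$. Let $S$ be a transversal, translated so that $0\in S$. By (R1), every section is a coset of an additive subgroup.

**(a)** Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. For $\xi\in V^*$ put
$$\widehat S(\xi)=\sum_{x\in S}\psi(\xi(x)),\qquad\text{and let}\qquad W=\{\xi:\widehat S(\xi)\neq0\}.$$

If $\xi\ne0$ vanishes at a vertex, then $q\widehat S(\xi)=\sum_{x\in V}\psi(\xi(x))=0$. So each nonzero element of $W$ extends the arc $K$. By (R3), $K$ together with all the projective points represented in $W$ is an arc.

Fix $A$ and a nonzero $\xi\in W$. By the arc property, $\xi$ is the only element of $W$ in $\xi+\langle A\rangle$. Therefore
$$\widehat S(\xi)=\sum_{\xi'\in\xi+\langle A\rangle}\widehat S(\xi')=q^{k-2}\sum_{x\in S\cap A^\perp}\psi(\xi(x)).$$
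The last sum is over a subgroup of order $q$ and is nonzero, so it equals $q$. Thus $\widehat S(\xi)=|S|$.

It follows that $W$ is the additive group of all $\xi$ with $\psi\circ\xi=1$ on $S$. Parseval's identity gives $|W|=q$. If $\xi,\xi'\in W$ were independent, then $\xi,\xi',\xi+\xi'$ would be three collinear points of an arc. Hence $W=\mathbb F_q\xi$ and $S=\ker\xi$. So $C$ is rigid, and Lemma 5 applies.

**(b)** It suffices to treat $k=3$. Indeed, that case shows that adjacent sections are cosets of the same subgroup, and Lemma 6(a) then applies.

Use three members of $K$ as coordinates and write $S$ as a graph $z=f(x,y)$. Let $p$ be the characteristic. The function $f$ is $\mathbb F_p$-affine in each variable, so $f=\beta+L$ with $\beta$ biadditive and $L$ additive.

For $u\in K$, the group $S\cap u^\perp$ projects to a subgroup $U_u\subset\mathbb F_q^2$ of order $q$. These subgroups meet pairwise in $0$. On each of them $f(-w)=-f(w)$, so $\beta$ vanishes there.

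Suppose $\beta\neq0$, and compose it with an $\mathbb F_p$-linear functional to get a nonzero bilinear form.

* If this form has rank one, its zero set is a union of two $\mathbb F_p$-hyperplanes. Each $U_u$ lies in one of them, and no two lie in the same one. This contradicts $n\ge3$.
* If it has rank at least two, it has at most $(p^{-1}+(1-p^{-1})p^{-2})q^2\le\frac{11}{27}q^2$ zeros. But the $U_u$ cover $1+n(q-1)>q^2/2$ points.

So $\beta=0$, and $S$ is a subgroup. ∎

## 4. Proof of Theorem 4

For odd $q$, call independent forms $P,Q\in V^*$ a *square pair* if $\chi(P(v)Q(v))=1$ for every vertex $v$.

**Lemma 7.** A code with a square pair is not rigid.

*Proof.* Consider the cross
$$M=\{(x,0):\chi(x)\ne-1\}\cup\{(0,y):\chi(-y)=-1\}.$$
No difference $(x,y)$ of two points of $M$ has $\chi(xy)=1$. So the preimage of $M$ under $(P,Q)$ is a transversal. It is not a hyperplane. ∎

The parameters in Theorem 4 satisfy $n>2\sqrt q-2$. By Lemma 5, it suffices to find codes that are not rigid. As in constructions of Roth–Lempel type [14], we evaluate polynomials on a subgroup.

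Let $V$ be the space of polynomials in $T$ of degree less than $k$, and let $K$ consist of the evaluations at the points of a set $X$. The vertices are the polynomials
$$v=c\prod_{x\in I}(T-x),\qquad c\ne0,\quad I\subset X,\quad |I|=k-1.$$
Let $P$ be the coefficient of $T^{k-1}$.

For odd $q$, let $X$ be the set of nonzero squares and put $Q(v)=(-1)^{k-1}v(0)$. At a vertex, $PQ=c^2\prod_{x\in I}x$. So $P,Q$ is a square pair.

For even $q$, let $X$ be the kernel of the absolute trace, and let $Q$ be the coefficient of $T^{k-2}$. Put
$$S=\{w:P(w)=\operatorname{Tr}Q(w)\}.$$
This is a subgroup of order $q^{k-1}$, and it is not a hyperplane. A vertex in $S$ would have $c=1$, and then $\operatorname{Tr}Q(v)=\sum_{x\in I}\operatorname{Tr}x=0\ne P(v)$. So $S$ is a transversal.

When $q$ is even and $k=3$, the form $Q$ vanishes at no vertex and can be added to $K$. The new vertices are the polynomials $c(T-x)^2$. They have $Q=0$ and $P\ne0$, so $S$ remains a transversal. This gives length $q/2+1$. ∎

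## 5. Proof of Theorem 3

By Lemmas 5 and 7, it remains to show that a non-rigid code has a square pair. The hypothesis gives
$$t\le\frac{2(p-1)}3,\qquad n-k+2\ge\frac{p+5}3.$$
By (R2), every section of a transversal $S$ is a line or a cross.

**Step 1. For fixed $A$, all $A$-sections that are crosses have the same two axis directions.**

A cross gives a split quadratic form $F$ on $A^\perp$ whose zeros are its axis directions, with $\chi(F)=1$ at every vertex in $A^\perp$. Suppose two such forms $F,F'$ have different zero sets.

Sum over the $p+1$ directions. We have $\sum\chi(F)=\sum\chi(F')=0$. Also $|\sum\chi(FF')|\le2\sqrt p$: this is Hasse's bound if the four zeros are distinct, and the sum is $\pm1$ otherwise. Hence
$$\frac{4(p+5)}3\le\sum(1+\chi(F))(1+\chi(F'))\le p+1+2\sqrt p.$$
This is impossible, since $p-6\sqrt p+17>0$.

**Step 2. For fixed $A$, the $A$-sections are all lines or all crosses.**

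Otherwise two adjacent sections have different types, and we may assume $k=3$ and $A=\{a\}$. Translate so that $S_0$ is a line, with direction $e_0$. By (2), all the $S_c$ that are lines have this direction.

Let $J\ne\varnothing$ be the set of $c$ for which $S_c$ is a cross. Choose a common axis direction $e_1$ different from $e_0$. For $i=0,1$, choose $\xi_i\in V^*$ whose kernel in $a^\perp$ is $\langle e_i\rangle$. Let $\mathcal V$ be the set of vertices with $a(v)=1$. We claim that there are $\alpha_i\in\mathbb F_p$ and signs $\eta_i$ such that
$$\chi(\xi_i(v)-\alpha_i)=\eta_i\qquad(v\in\mathcal V,\ i=0,1).\tag{3}$$

For $i=0$, fix $c\in J$. The set $\xi_0(S_c)$ contains a set of the form $\{y:\chi(y-y_0)\in\{0,\epsilon\}\}$ with $\epsilon=\pm1$. By (2), it does not contain the value $\xi_0(S_0)+c\,\xi_0(v)$. This gives (3).

For $i=1$, count the points of $S_c-cv$ with $\xi_1=y$. There is one if $c\notin J$. If $c\in J$, there are
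$$\tfrac12\big(1+p\,\mathbf 1_{y=y_c}+\epsilon_c\chi(y-y_c)\big),\qquad y_c=o_c-c\,\xi_1(v),$$
where $o_c$ and the sign $\epsilon_c$ do not depend on $v$. By (2), these counts add up to $p$. So the $y_c$ are distinct, and
$$\sum_{c\in J}\big(p\,\mathbf 1_{y=y_c}+\epsilon_c\chi(y-y_c)\big)=|J|.$$

Taking $y=y_c$ gives $|J|\ge(p+1)/2$. If $y$ is none of the $y_c$, we get $\chi(y-y_c)=\epsilon_c$ for every $c\in J$. There cannot be two such values $y,y'$, because $\chi((y-w)(y'-w))=1$ has only $(p-3)/2$ solutions $w$.

Thus $J=\mathbb F_p^*$. The one remaining value is $y=-\sum y_c=-\sum o_c$, which does not depend on $v$. The equation $\chi(y-y_1)=\epsilon_1$ now gives (3) for $i=1$.

In the affine plane $a=1$, the forms in $K\setminus\{a\}$ define at least three lines, no three concurrent. Choose one that misses the point $(\xi_0,\xi_1)=(\alpha_0,\alpha_1)$. Its direction is a vertex direction, so it is neither $e_0$ nor $e_1$. On this line, the $\xi_i-\alpha_i$ are therefore nonconstant affine functions with different zeros. The number of its points satisfying (3) is at most
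$$\frac14\sum_{x\text{ on the line}}\ \prod_{i=0,1}\big(1+\eta_i\chi(\xi_i(x)-\alpha_i)\big)\le\frac{p+1}4.$$
But the line contains $n-2\ge(p+2)/3$ elements of $\mathcal V$, a contradiction.

**Step 3. Construction of the square pair.**

Among the transversals that are not hyperplanes, choose $S$ with the most periods. By Lemma 6(b) and Steps 1 and 2, there is an $A$ for which all $A$-sections are crosses with common axis directions $e_1,e_2$.

Let $H_i$ be the union of their axes in direction $e_i$, so that $|H_i|=p^{k-1}$. Each axis contains more than $p/2$ points of $S$, and two subsets of $\mathbb F_p$ of size greater than $p/2$ have difference set $\mathbb F_p$. Hence $H_i-H_i\subseteq S-S$, and $H_i$ is a transversal.

Every period of $S$ is a period of $H_i$. Moreover, $e_i$ is a period of $H_i$ but not of $S$. By the choice of $S$, both $H_i$ are hyperplanes.

They are not parallel. After a translation, write $H_1=\ker Q$ and $H_2=\ker P$, with $P(e_1)=Q(e_2)=1$. Put $Z=H_1\cap H_2$, so that $V=Z\oplus A^\perp$. There are functions $\epsilon_i:Z\to\{\pm1\}$ such that
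$$S=Z\cup\{z+xe_i:z\in Z,\ i\in\{1,2\},\ \chi(x)=\epsilon_i(z)\}.$$

Let $v=w+P(v)e_1+Q(v)e_2$ be a vertex, with $w\in Z$. Since the $H_i$ are transversals, $P(v)Q(v)\neq0$. For $z\in Z$ and $\lambda\ne0$, the points
$$z+\lambda P(v)e_1\quad\text{and}\quad z-\lambda w-\lambda Q(v)e_2$$
are the two points of $H_1\cup H_2$ on a line of direction $v$. Exactly one of them lies in $S$, so
$$\epsilon_1(z)\,\epsilon_2(z-\lambda w)=-\chi(-P(v)Q(v)).$$
Multiplying the instances $(z,\lambda)=(0,-1),(2w,1),(2w,2)$ gives
$$\epsilon_1(0)\epsilon_2(0)=-\chi(-P(v)Q(v)).$$
Thus $\chi(PQ)$ is constant on the vertices. Rescaling $Q$ gives a square pair. ∎

## 6. A planar proposition

This section adapts Segre's envelope of an arc [15] and Voloch's method [17] of bounding its components by (R4).

**Proposition 8.** Let $p\ge13$ be prime, let $0\le d\le p/640$ be an integer, and put $h=(p-1)/2$ and $N=h-d$. Consider $N$ lines
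$$L_i:\ y=l_i(z)=m_iz+c_i$$
in $AG(2,p)$, no two parallel and no three concurrent. Then their intersection points have at least $h$ distinct $z$-coordinates.

*Proof.* Suppose these coordinates lie in a set $\Delta\subset\mathbb F_p$ of size $h-1$. Put
$$D(z)=\prod_{r\in\Delta}(z-r),\qquad g_i=\frac{D}{\prod_{j\ne i}(l_i-l_j)}.$$
Each $g_i$ is a polynomial of degree $d$ with $d$ distinct roots in $\mathbb F_p$. At the $z$-coordinate $z_{ij}$ of $L_i\cap L_j$,
$$g_i(z_{ij})=\frac{D'(z_{ij})}{(m_i-m_j)\prod_{u\ne i,j}(l_i-l_u)(z_{ij})}=-g_j(z_{ij})\ne0.\tag{4}$$

*The envelope.* There is $G\in\mathbb F_p[z,y]$ of degree $2d$ with $G(z,l_i(z))=g_i(z)^2$ for every $i$. To construct it, start with $G=g_1^2$ and suppose the first $j$ conditions hold. By (4),
$$g_{j+1}^2-G(z,l_{j+1})=U(z)\prod_{i\le j}(l_{j+1}-l_i),$$
where $U=0$ or $\deg U\le2d-j$. Adding $U(z)\prod_{i\le j}(y-l_i)$ to $G$ gives the next condition and preserves the earlier ones.

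The polynomial $G$ is not a square over $\overline{\mathbb F}_p$. A square root would restrict to $\pm g_i$ on $L_i$, and by (4) the signs on any two lines would be opposite. This is impossible for three lines.

Hence $d\ge1$, so $p\ge640$ and $N\ge319d$. Also, $G$ has an absolutely irreducible factor $\Gamma$ of odd multiplicity. Let $\delta\le2d$ be its degree. Its restriction to $L_i$ has degree $\delta$ and divides $g_i^2$. So the multiplicity of $\Gamma$ in $G$ is one, and $\Gamma$ has at least $\delta/2$ rational points on each $L_i$. By (4), none of these points lies on two of the lines. Thus
$$\#\Gamma(\mathbb F_p)\ge N\delta/2.\tag{5}$$
This exceeds $\delta^2$. By Bézout's theorem, applied to $\Gamma$ and its Frobenius conjugate, $\Gamma$ is defined over $\mathbb F_p$.

*The degree is at most 8.* Suppose $\delta\ge9$. On the normalization of $\Gamma$, the curves of degree 8 cut out a base-point-free series of dimension 44 and degree $8\delta<p$. If $g$ is the genus, then $\Gamma$ has at most $\binom{\delta-1}{2}-g$ singular points. So (R4) gives
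$$\#\Gamma(\mathbb F_p)\le\frac{43}{2}\delta(\delta-3)+\frac2{11}(p+44)\delta.$$
With (5), this yields
$$\frac{p-1}2-d\le43(2d-3)+\frac{4p}{11}+16.$$
Hence $p<638d$, a contradiction.

*The degree is 2.* At most $\binom{\delta-1}2+\delta(2d-\delta)\le2d\delta$ points of $\Gamma$ are singular or lie on the curve $G/\Gamma=0$. Each lies on at most one $L_i$. Thus at least $N-2d\delta\ge303$ of the lines meet $\Gamma$ only in smooth points, each with multiplicity two. So $\delta$ is even, and each of these lines is tangent at $\delta/2$ distinct points.

Since $2\le\delta<p$, the curve is reflexive. It is therefore birational to its dual curve, whose degree $\delta^*$ is at most $\delta(\delta-1)$. Each of these lines gives a point of multiplicity at least $\delta/2$ on the dual. For $\delta=4,6,8$, the genus formula bounds the number of such points by
$$\binom{\delta^*-1}{2}\Big/\binom{\delta/2}{2}<248.$$
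Hence $\delta=2$, and at least $N-4d=h-5d$ of the lines are tangent to a smooth conic.

*The conic case.* The corresponding points $(m_i,c_i)$ form a set $X$ on a smooth conic. The chords of $X$ have slopes $-z_{ij}$, so they have at most $h-1$ directions.

The affine rational points of this conic form a cyclic group $\mathcal G$ of order $m\in\{p-1,p,p+1\}$, according as the conic is a hyperbola, a parabola or an ellipse. In this group, two chords are parallel exactly when their endpoints have the same sum. Let $Y$ be the set of elements that are not sums of two distinct elements of $X$. Then $|Y|\ge m-h+1>m/2$, so $Y-Y=\mathcal G$.

For $y\in Y$, each element $x$ of $X\cap(y-X)$ satisfies $2x=y$, so there are at most two. Applying inclusion–exclusion to $X$, $y-X$ and $y'-X$, for $y,y'\in Y$, gives
$$|X\cap(X+w)|\ge3|X|-m-4\qquad\text{for every }w\in\mathcal G.$$
Average over $w$ and put $\alpha=|X|/m$. Then $3\alpha-\alpha^2-1\le4/m$. But $|X|\ge h-5d$ and $p\ge640d$ give $0.49\le\alpha\le1$. So the left side exceeds $0.2$, while $m\ge639$. This is a contradiction. ∎

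## 7. Proof of Theorem 2

We show that $C$ is rigid. By shortening and Lemma 6(b), it suffices to treat $3\le k\le3+p/640$. A transversal remains one when coordinates are deleted, so we may also assume that $n=h+1$, where $h=(p-1)/2$.

Suppose $C$ is not rigid. Since $k\le(p+5)/6$, we have $n\ge k+(p-1)/3$. Section 5 therefore provides a square pair $P,Q$.

Work in the affine hyperplane $P=1$ and write $z=Q$. Each $(k-1)$-subset $I\subset K$ has a unique vertex $v_I$ in this hyperplane. The value $z_I=z(v_I)$ is a root of
$$D(z)=z^h-1.$$

**Claim.** For every $A$, the forms $P,Q$ are independent on $A^\perp$.

Suppose not. Since $P\notin\langle A\rangle$, the space $\langle A\rangle\cap\langle P,Q\rangle$ is spanned by a form $Q-rP$. Evaluating at a vertex in $A^\perp$ shows that $r$ is a nonzero square. Choose $a\in A$ that occurs in the expansion of $Q-rP$, and put $B=A\setminus\{a\}$. On $B^\perp$, the forms $P,Q$ are independent and $a$ is proportional to $Q-rP$.

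In the affine plane $B^\perp\cap\{P=1\}$, the forms in $K\setminus B$ define lines, no two parallel and no three concurrent. The line of $a$ is $z=r$. The other $n-k+2=h-(k-3)$ lines are therefore graphs over $z$, and they meet one another only where $z$ is a nonzero square different from $r$. There are only $h-1$ such values, contrary to Proposition 8 with $d=k-3$. This proves the claim.

We finish by adapting Ball's proof of the MDS conjecture over prime fields [6], in its inclusion-matrix form (see [9]).

Choose $E\subset K$ with $|E|=2k-3$, and put $\phi=\prod_{u\in K\setminus E}u$. Fix any $A$. By the claim, $z$ is a coordinate on the line $A^\perp\cap\{P=1\}$. On this line, $\Pi_A=\prod_{u\in K\setminus A}u$ is a polynomial in $z$ of degree $n-k+2$, with simple roots $z_I$ for $I\supset A$. Thus $D=g_A\Pi_A$ with $\deg g_A=k-3$.

Since $\deg(g_A\phi)\le n-k=\deg\Pi_A-2$, Lagrange interpolation gives
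$$0=\sum_{I\supset A}\frac{g_A(z_I)\phi(v_I)}{\Pi_A'(z_I)}=\sum_{I\supset A}\frac{D'(z_I)\phi(v_I)}{\Pi_A'(z_I)^2}.\tag{6}$$
For $I=A\cup\{b\}$, the derivative of $b$ along the line is $\det(A,b,P)/\det(A,Q,P)$. Define
$$y_I=\frac{D'(z_I)\,\phi(v_I)}{\det(I,P)^2\,\prod_{u\in K\setminus I}u(v_I)^2}.$$
This depends only on the set $I$, and it is nonzero exactly when $I\subset E$. Dividing (6) by $\det(A,Q,P)^2$ gives
$$\sum_{I\supset A}y_I=0\qquad\text{for every }A.$$

Let $B\subset K$ with $|B|\le k-2$. Summing these equations over all $A\supseteq B$ counts each $I\supset B$ exactly $k-1-|B|$ times. This number is nonzero modulo $p$, so $\sum_{I\supset B}y_I=0$.

Finally, fix a $(k-1)$-subset $I_0\subset E$ and put $F=E\setminus I_0$, so that $|F|=k-2$. Inclusion–exclusion gives
$$0=\sum_{B\subseteq F}(-1)^{|B|}\sum_{I\supset B}y_I=\sum_{I\cap F=\varnothing}y_I=y_{I_0}\ne0.$$
This contradiction shows that $C$ is rigid, and Lemma 5 completes the proof. ∎
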